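\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Existence of the Broucke-H\'enon orbit as an action minimizer in the planar three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuang, Ouyang, Xie and Yan showed that an action minimizer joining an ordered collinear configuration to an isosceles configuration belongs either to the Schubart orbit or to the Broucke-H\'enon orbit. We decide this alternative for the masses $(1,\mu,\mu)$ with $0<\mu\le1$, and in particular for equal masses. Every minimizer is collision-free, so the Broucke-H\'enon orbit exists. The Schubart orbit is not even a local minimizer on the closure of the homology class $(1,0,1)$. For large $\mu$ the answer is reversed, and the Schubart orbit is the only minimizer. The main step is an estimate of the second variation at the Schubart orbit, in a direction that opens its collisions. No computer assistance is needed.
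\end{abstract}

{\bf AMS classification number:} 70F07, 70F15, 70F16, 37N05, 70H05

\section{Introduction}
In the collinear periodic orbit discovered by Schubart \cite{Sch}, the middle body collides with the two outer bodies in turn. Its existence was proved by Moeckel \cite{Moe} and Venturelli \cite{Ven}. H\'enon \cite{He} continued it numerically to a family of planar orbits. One member of this family, also found by Broucke \cite{Br}, has no collision and lies in the homology class $(1,0,1)$: the first body turns once around each of the other two, and these two do not turn around each other. At a workshop in 2003, Venturelli asked for an existence proof of this Broucke-H\'enon orbit (see \cite{AIM,KOXY,KY}). The difficulty is that the Schubart orbit lies in the closure of the same class, and it was not known whether it minimizes the action there.

We take the masses $(m_1,m_2,m_3)=(1,\mu,\mu)$ and put $M=1+2\mu$. On the configuration space $\X=\{q\in\mathbb{C}^3\mid\sum m_iq_i=0\}$ we use the relative positions
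\[u=q_1-q_2,\qquad v=q_3-q_1,\qquad w=q_3-q_2=u+v .\]
The homology class of a collision-free loop is the triple of winding numbers $(\deg u,\deg w,\deg v)$. The action on an interval $J$ is
\[\A_J(q)=\int_J(K+U)\,dt,\qquad K=\frac12\sum m_i|\dot q_i|^2,\qquad U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},\]
and $\A=\A_{[0,1]}$. Following \cite{KOXY}, we minimize $\A$ on
\[\Omega=\left\{q\in H^1([0,1],\X)\ \middle|\ q(0)\in\mathbb{R}^3,\ \ u(0)\le0\le w(0),\ \ v(1)=\overline{u(1)}\right\}.\]
Thus the bodies start on the real axis in the order $q_1\le q_2\le q_3$. They end in an isosceles triangle with vertex $q_1$, symmetric about the imaginary axis. Each $q\in\Omega$ extends to a loop of period $4$ by the symmetries
\begin{align}
(u,v)(t+2)&=(v,u)(t),\label{S1}\\
q(-t)&=\overline{q(t)}.\label{S2}
\end{align}
A quarter of the Schubart orbit belongs to $\Omega$, and we write $\A_S$ for its action (see Lemma \ref{schubart}). As in \cite{KOXY}, a Broucke-H\'enon orbit means the periodic solution generated by a collision-free minimizer in $\Omega$.

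The main theorem of Kuang, Ouyang, Xie and Yan \cite{KOXY} says that for $\mu=1$ a minimizer in $\Omega$ is a piece of the Schubart orbit or of a Broucke-H\'enon orbit. Retrograde orbits with nonzero rotation angle were obtained by Chen \cite{Ch} and by Chen and Lin \cite{CL}. For every $\mu$, Kuang and Yan \cite{KY} excluded collisions when the axis of the final triangle makes an angle $\theta\in(0,\pi/2)$ with the real axis. The set $\Omega$ is the endpoint $\theta=\pi/2$, where they are left with the same alternative. Yu \cite{Yu} reached a similar alternative for paths ending at an Euler configuration. To our knowledge, the alternative has not been decided for any choice of masses. Our main result is the following.

\begin{theorem}\label{main}
Let $0<\mu\le1$. The minimum of $\A$ on $\Omega$ is attained and is strictly less than $\A_S$. Every minimizer is collision-free, and it extends by \eqref{S1} and \eqref{S2} to a classical solution of minimal period $4$ in the homology class $\pm(1,0,1)$. In particular, the Broucke-H\'enon orbit exists for three equal masses.
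\end{theorem}

The next theorem concerns larger classes of loops.

\begin{theorem}\label{class}
Let $0<\mu\le1$, and consider loops of period $4$.
\begin{enumerate}
\item[(a)] The Schubart orbit is an $H^1$-limit of collision-free loops of class $(1,0,1)$ with strictly smaller action. Hence it is not a local minimizer on the closure of this class.
\item[(b)] On the closure of the set of loops of class $(1,0,1)$ that satisfy \eqref{S1}, the action attains its minimum. Every minimizer is a collision-free solution of class $(1,0,1)$.
\end{enumerate}
\end{theorem}

Some restriction on the masses is necessary. Let $\Omega'\supset\Omega$ be the set obtained by weakening the condition at $t=1$ to $|u(1)|=|v(1)|$.

\begin{theorem}\label{heavy}
There is $\mu_0$ such that, for $\mu\ge\mu_0$, the quarter of the Schubart orbit is the only minimizer of $\A$ on $\Omega'$, and hence on $\Omega$.
\end{theorem}

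Yu's existence theorem for the shape space figure-8 solution \cite{Yu} assumes that the Schubart orbit is not a minimizer in a certain set of paths. He asked for masses for which this assumption can be proved or disproved. After relabelling the bodies, his set lies in $\Omega'$, so the assumption fails for $\mu\ge\mu_0$.

\begin{remark}
For $\mu=1$, the numerical action values reported in the arXiv version of \cite{KOXY} are $3.43$ for the Schubart orbit and $3.46$ for the Broucke-H\'enon orbit. They suggest the opposite of Theorem \ref{main}. However, $\A_S=-3E$, where $E$ is the energy. The positions $0,\pm1.7141$ and velocities $-0.6328,\,0.3164,\,0.3164$ listed there for the Schubart orbit give $\A_S\approx3.474$, not $3.43$. These numbers play no role in our proofs.
\end{remark}

\begin{remark}
Three questions are not settled here. With no symmetry imposed, Theorem \ref{class} shows that a minimizer on the closure of the class $(1,0,1)$ is not the Schubart orbit, but we do not prove that it is collision-free. We do not locate the transition between $\mu=1$ and $\mu_0$. Finally, we do not prove that the collision-free minimizer is unique up to reflection.
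\end{remark}

The paper has the following structure. In Section \ref{sec2}, a calibration shows that a collision of body 1 costs at least $\A_S$. Calibrations are classical; a computer-assisted one for the figure-eight orbit appears in \cite{St}. Section \ref{sec3} rules out the other collisions by Gordon's theorem. In Section \ref{sec4} we deform the Schubart orbit in Levi-Civita coordinates \cite{LC}, and in Section \ref{sec5} we show that the deformation lowers the action. Theorems \ref{main} and \ref{class} are proved in Section \ref{sec6}, where the homology class is identified by the reflection argument of \cite{KOXY,KY}. The last section proves Theorem \ref{heavy}.

\section{The Schubart orbit and collisions of body 1}\label{sec2}
In Sections \ref{sec2}--\ref{sec4}, $\mu>0$ is arbitrary. We use the standard decomposition
\begin{equation}\label{decomp}
K+U=\frac{\mu}{M}L(u)+\frac{\mu}{M}L(v)+\frac{\mu^2}{M}L(w),\qquad L(r)=\frac{|\dot r|^2}{2}+\frac{M}{|r|}.
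\end{equation}
Venturelli \cite{Ven} obtained the Schubart orbit by minimization on the line. We recall the construction, together with the properties that will be needed.

\begin{lemma}\label{schubart}
Among the real paths with $u,v\ge0$, $u(0)=0$ and $u(1)=v(1)$, the action $\A$ has a unique minimizer $x=(x_1,x_2,x_3)$. Put $\A_S=\A(x)$, extend $x$ by \eqref{S1} and \eqref{S2}, and let $a=-\dot x_2$, $b=-\dot x_3$. On $(0,2)$ we have $u,v>0$ and
\begin{equation}\label{ode}
\begin{aligned}
\dot u&=(1+\mu)a+\mu b,&\qquad \dot a&=-\frac1{u^2}-\frac{\mu}{w^2},\\
\dot v&=-\mu a-(1+\mu)b,&\qquad \dot b&=\frac1{v^2}+\frac{\mu}{w^2}.
\end{aligned}
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $u(2-t)=v(t)$, $a(2-t)=b(t)$ and $b(0)=a(2)=0$;
\item[(ii)] $a>b>0$ on $(0,1)$, and $w\ge u(2)>0$ on $[0,2]$;
\item[(iii)] the energy $E=K-U$ equals $-\A_S/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
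By \eqref{decomp}, the action is coercive, weakly lower semicontinuous and strictly convex on this convex set. So it has a unique minimizer. Compare it with $(u+\ep t,v+\ep)$ and let $\ep\downarrow0$. Monotone convergence gives
\[\int_0^1\left(\frac{t}{u^2}+\frac1{v^2}\right)dt<\infty .\]
An $H^1$ function vanishing at $t_0$ is $O(|t-t_0|^{1/2})$. Hence $u>0$ on $(0,1]$ and $v>0$ on $[0,1]$.

The Euler-Lagrange equations are \eqref{ode}, and the natural boundary conditions are $b(0)=0$ and $a(1)=b(1)$. The extension is therefore smooth at $t=1$, and (i) holds. Since $a$ decreases, $b$ increases and $\dot w=a-b$, we obtain (ii). Finally, the variation $(1+\ep)x$ gives $2\int_0^1K=\int_0^1U$, which implies (iii).
\end{proof}

We call $x$ the Schubart orbit. Let $q\in\Omega'$, and choose $\kappa$ with $|\kappa|=1$ and $v(1)=\kappa\overline{u(1)}$. Extend $q$ to $[-1,1]$ by \eqref{S2}, and then to $\mathbb{R}$ by
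\begin{equation}\label{twist}
(u,v)(t+2)=\kappa\,(v,u)(t).
\end{equation}
The extension satisfies $\A_{[0,2]}(q)=2\A(q)$. For $q\in\Omega$ we take $\kappa=1$.

\begin{lemma}\label{barrier}
Let $q\in H^1_{\rm loc}(\mathbb{R},\X)$ satisfy \eqref{twist} with $|\kappa|=1$. If $u$ or $v$ vanishes at some time, then $\A_{[0,2]}(q)\ge2\A_S$. Equality holds only if $q$ is obtained from $x$ by a rotation and a time shift.
\end{lemma}
\begin{proof}
We may assume that the action is finite. The Lagrangian has period $2$ along $q$, so after a time shift we may also assume $u(0)=0=v(2)$. Quantities belonging to $x$ are marked by a star, except for $a$ and $b$. Put
\[f=|u|-u_*,\qquad g=|v|-v_*,\qquad \hat u=u/|u|,\qquad \hat v=v/|v| .\]
Consider the velocities $\nu_1=\mu(a\hat u+b\hat v)$, $\nu_2=-a\hat u$ and $\nu_3=-b\hat v$. Since $a,b\ge0$ on $(0,2)$, we have
\[\frac12\sum m_i|\nu_i|^2\le K_*=\frac\mu2(a\dot u_*-b\dot v_*).\]
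The inequality $\sum m_i|\dot q_i-\nu_i|^2\ge0$ therefore gives, almost everywhere,
\[K\ge\mu\Big(a\frac{d|u|}{dt}-b\frac{d|v|}{dt}\Big)-K_*=K_*+\mu(a\dot f-b\dot g).\]
By the inequality $|w|\le|u|+|v|$, the convexity of $1/r$, and \eqref{ode},
\[U\ge U_*-\frac{\mu f}{u_*^2}-\frac{\mu g}{v_*^2}-\frac{\mu^2(f+g)}{w_*^2}=U_*+\mu(\dot af-\dot bg).\]
Hence $K+U\ge K_*+U_*+\mu\frac{d}{dt}(af-bg)$. As $t\to0$, we have $b\to0$ and $f=O(t^{1/2})$. Also $a=o(t^{-1/2})$, because $a$ is decreasing and square integrable. So $af-bg\to0$. The same holds as $t\to2$, and integration proves the inequality.

In the case of equality, $f=g=0$, $\hat u=\hat v$ and $\dot q_i=\nu_i$. Then $\dot u$ is parallel to $u$, so $\hat u$ is constant on $(0,2)$. The continuity of $w$ at $t=2$ forces $\kappa=1$.
\end{proof}

\section{Exclusion of total collisions and collisions of bodies 2 and 3}\label{sec3}
Call $r\in H^1(\mathbb{R}/4\mathbb{Z},\mathbb{C})$ a \emph{Gordon loop} if it vanishes somewhere or has nonzero winding number. Such a loop satisfies $\max|r|\le\int_0^4|\dot r|\,dt$. Gordon's theorem \cite{Go} states that
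\[\int_0^4L(r)\,dt\ge G:=\frac{6M}{R},\qquad R^3=\frac{4M}{\pi^2},\]
for every Gordon loop. Equality holds for the Kepler orbits of minimal period $4$, including the collision-ejection orbit.

\begin{lemma}\label{gordon}
Let $q$ be a loop of period $4$ with $\A_{[0,4]}(q)\le4\A_S$. If $u$ and $v$ are Gordon loops, then $w$ never vanishes and $\deg w=0$.
\end{lemma}
\begin{proof}
Otherwise \eqref{decomp} gives $\A_{[0,4]}(q)\ge(2\mu+\mu^2)G/M$. We show that $4\A_S$ is smaller than this.

Let $r\ge0$ be the collision-ejection orbit with $r(0)=0$ and $r(2)=2R$. It is increasing and concave on $[0,2]$, and the mean value of $\dot r^2$ is $M/R$. The path $u=r(t)$, $v=r(2-t)$ is admissible in Lemma \ref{schubart}. On $(0,2)$ it satisfies $w\ge2R$ and $\dot w^2<\dot u^2+\dot v^2$. Hence
\[\int_0^4L(w)\,dt<4\Big(\frac MR+\frac M{2R}\Big)=G,\]
while $u$ and $v$ each contribute $G$.
\end{proof}

For $q\in\Omega$ we have $u(0)\le0\le v(0)=u(2)$. By \eqref{S2}, the loop $u$ either vanishes somewhere or has odd degree. Thus $u$ and $v$ are Gordon loops. In particular, $\A$ is coercive on the weakly closed set $\Omega$, and its minimum is attained.

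\begin{lemma}\label{degree}
Let $q\in\Omega$ be collision-free, with $\im u\ge0$ and $\re v\ge0$ on $[0,1]$. Then the extended loop has $\deg u=\deg v=-1$.
\end{lemma}
\begin{proof}
On $[0,1]$, $u$ moves in the closed upper half-plane, starting from the negative real axis. On $[1,2]$, $u(t)=\overline{v(2-t)}$ moves in the closed right half-plane and ends on the positive real axis. So $\arg u$ changes by $-\pi$ on $[0,2]$. Now apply \eqref{S2} and \eqref{S1}.
\end{proof}

\section{Deformation of the Schubart orbit}\label{sec4}
In this section and the next, $u,v,w,a,b$ belong to the Schubart orbit, and $\langle\cdot,\cdot\rangle$ is the mass inner product. Kepler ellipses with a given period all have the same action. At the degenerate ellipse $r(t)$, this family is tangent to a transverse field proportional to $r\dot r$. This suggests displacing the three bodies in the imaginary direction by
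\[y=(y_1,y_2,y_3)=\big(\mu(ua+vb),\,-ua,\,-vb\big).\]
Define
\[R_i=\ddot y_i+\sum_{j\ne i}\frac{m_j(y_i-y_j)}{|x_i-x_j|^3},\qquad I=\lim_{\delta\downarrow0}\int_\delta^1\sum_im_iy_iR_i\,dt .\]
Since $y_1$ and $y_2$ behave like $t^{1/3}$, the field $y$ is not in $H^1$. The following proposition shows that $-I$ nevertheless acts as a second variation.

\begin{proposition}\label{deform}
The limit $I$ exists. For small $\ep\ne0$ there are collision-free paths $q^\ep\in\Omega$ with
\[\A(q^\ep)=\A_S-\frac{\ep^2}{2}I+o(\ep^2).\]
The extended loops converge to $x$ in $H^1$, and they have class $(1,0,1)$ for $\ep<0$.
\end{proposition}
\begin{proof}
\textbf{Step 1: behavior at the collision.} Let $k_1=\mu/(1+\mu)$ and $k_2=\mu(1+\mu)/M$. We use the Jacobi coordinates $u$ and $z=v+k_1u=Mx_3/(1+\mu)$. Then
\[K=\tfrac12\big(k_1|\dot u|^2+k_2|\dot z|^2\big),\qquad U=\frac{\mu}{|u|}+W(u,z),\]
where $W=\mu/|v|+\mu^2/|w|$ is smooth near the arc $x([0,1])$. The Jacobi coordinates of $y$ are
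\[\eta=y_1-y_2=u\dot u+\mu(v-u)b,\qquad \sigma=-\frac{Mvb}{1+\mu}.\]
Since $\dot z$ is bounded, conservation of energy shows that $\dot u^2/2-(1+\mu)/u$ is bounded on $(0,1]$. Hence $u$ is comparable to $t^{2/3}$, and $\tau=\int_0^tdt/u$ ranges over a finite interval $[0,\tau_1]$. A prime denotes $d/d\tau$ in this proof. For $\xi=\sqrt u$, equations \eqref{ode} give
\[\xi'=\frac{\sqrt u\,\dot u}{2}\to\sqrt{\frac{1+\mu}{2}}\quad(\tau\to0),\qquad
\xi''=\frac\xi2\Big(\frac{\dot u^2}{2}-\frac{1+\mu}{u}+\frac{\mu u}{v^2}-\frac{\mu u}{w^2}\Big)=O(\tau).\]
Also $b=O(\tau^3)$, $b'=O(\tau^2)$, and $u',v'=O(\tau)$. Therefore $\sigma=O(\tau^3)$ and $\sigma'=O(\tau^2)$, and the function
\[\psi=\frac{\eta}{2\xi}=\xi'+\frac{\mu(v-u)b}{2\xi}\]
is $C^1$ on $[0,\tau_1]$, with $\psi(0)>0$ and $\psi'(0)=0$.

\textbf{Step 2: the deformed paths.} With $c=-(1+k_1)\psi(\tau_1)^2$, set
\[u_\ep=(\xi+i\ep\psi)^2,\qquad z_\ep=z+i\ep\sigma+\ep^2c,\qquad t_\ep=\int_0^\tau(\xi^2+\ep^2\psi^2)\,d\tau .\]
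The corresponding configuration is $q_\ep=x+i\ep y+\ep^2x^\sharp$, where $x^\sharp$ has the real Jacobi coordinates $(-\psi^2,c)$. For small $\ep\neq0$ it is collision-free. At $\tau=0$ it is real, with $u_\ep<0<w_\ep$. At $\tau_1$, the choice of $c$ gives $\re u_\ep=\re v_\ep$, and the equality $y_2=y_3$ gives $\im u_\ep=-\im v_\ep$.

Regard $q_\ep$ as a function of $t_\ep\in[0,T_\ep]$, where $T_\ep=1+O(\ep^2)$, and put
\[q^\ep(t)=T_\ep^{-2/3}q_\ep(T_\ep t),\qquad 0\le t\le1 .\]
Then $q^\ep\in\Omega$. We have $\im u_\ep=\ep\eta$ with $\eta\ge0$, and $\re v_\ep,\re w_\ep>0$. Lemma \ref{degree}, applied to $\overline{q^\ep}$, shows that the class is $(1,0,1)$ for $\ep<0$.

\textbf{Step 3: expansion of the action.} Let $F(\ep)=\A_{[0,T_\ep]}(q_\ep)+ET_\ep$. Explicitly,
\[F(\ep)=\int_0^{\tau_1}\Big[2k_1(\xi'^2+\ep^2\psi'^2)+\mu+\frac{k_2(z'^2+\ep^2\sigma'^2)}{2(\xi^2+\ep^2\psi^2)}+(\xi^2+\ep^2\psi^2)\big(W(u_\ep,z_\ep)+E\big)\Big]d\tau .\]
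The quotients $z'/\xi^2$ and $\sigma'/\xi$ are bounded, and $W(u_\ep,z_\ep)$ is even in $\ep$. So the integrand differs from its value at $\ep=0$ by $O(\ep^2)$, uniformly in $\tau$. By dominated convergence,
\[F(\ep)=F(0)+\ep^2\int_0^{\tau_1}F_2\,d\tau+o(\ep^2),\]
where the bounded function $F_2$ is the coefficient of $\ep^2$ in the integrand.

For $\tau>0$ we compute $F_2$ by writing the integrand as $\langle q_\ep',q_\ep'\rangle/(2t_\ep')+(U(q_\ep)+E)t_\ep'$. The variation of $t_\ep'$ contributes $\psi^2(-K+U+E)=0$. The remaining terms give
\begin{align*}
F_2\,d\tau&=\Big[\frac12\langle\dot y,\dot y\rangle-\frac12\sum_{i<j}\frac{m_im_j(y_i-y_j)^2}{|x_i-x_j|^3}+\langle\dot x,\dot x^\sharp\rangle+dU(x)x^\sharp\Big]dt\\
&=dB-\frac12\sum_im_iy_iR_i\,dt,\qquad\text{where } B=\frac12\langle y,\dot y\rangle+\langle\dot x,x^\sharp\rangle .
\end{align*}
Here we used Newton's equations for $x$.

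At $t=1$ both terms of $B$ vanish. Indeed, $\langle y,y\rangle$ is even about $t=1$. Moreover $\langle\dot x,x^\sharp\rangle=\mu(au^\sharp-bv^\sharp)$, and $a=b$, $u^\sharp=v^\sharp$ at $t=1$. At the other end, $\eta^2=4u\psi^2$ gives $\eta\dot\eta/2=\dot u\psi^2+2\psi\psi'$. The singular term cancels in $B$, and
\[B=2k_1\psi\psi'+k_2\big(\tfrac12\sigma\dot\sigma+c\dot z\big)\to0\qquad(\tau\to0).\]
Hence $I$ exists and $F(\ep)=F(0)-\ep^2I/2+o(\ep^2)$. Since $E=-\A_S/3$,
\[\A(q^\ep)=T_\ep^{-1/3}\big(F(\ep)-ET_\ep\big)=\A_S-\frac{\ep^2}{2}I+o(\ep^2).\]

Finally, $q^\ep\to x$ uniformly and weakly in $H^1$. Both $\int K$ and $\int U$ are lower semicontinuous, and their sum converges. So $\int K$ converges, and the convergence is strong.
\end{proof}

\section{The sign of the second variation}\label{sec5}
In this section $0<\mu\le1$, and our aim is to prove $I>0$. On $(0,1]$ put
\[s=\frac uw,\qquad p=\frac vw=1-s,\qquad \ell=(p+\mu)a+(s+\mu)b,\qquad N=3+4\mu .\]
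By \eqref{ode}, $\dot s=\ell/w>0$. So $s$ increases from $0$ to $1/2$, and we use it as the independent variable.

\subsection{Reduction to an integral linear in the velocities}
\begin{lemma}\label{linear}
We have
\[I\ge\mu^2\int_0^{1/2}\Big[s(p^{-3}-N)\,a+(s^{-2}-Np+p-s)\,b\Big]ds .\]
\end{lemma}
\begin{proof}
Since $\sum m_iR_i=0$,
\[\sum m_iy_iR_i=-\mu\big[(y_1-y_2)R_2+(y_1-y_3)R_3\big].\]
From \eqref{ode} we get $\ddot u=-(1+\mu)u^{-2}+\mu v^{-2}-\mu w^{-2}$ and $\ddot a=2\dot uu^{-3}+2\mu(a-b)w^{-3}$. Substitute these into
\[-R_2=\ddot ua+2\dot u\dot a+u\ddot a+\frac{(1+\mu)ua+\mu vb}{u^3}+\frac{\mu(ua-vb)}{w^3}.\]
The result is $-R_2=\mu\rho_2/w^2$, and the symmetry $t\mapsto2-t$ gives $-R_3=\mu\rho_3/w^2$, where
\begin{align*}
\rho_2&=(p^{-2}-3p-2\mu)\,a+(ps^{-3}-1-s-2\mu)\,b,\\
\rho_3&=(s^{-2}-3s-2\mu)\,b+(sp^{-3}-1-p-2\mu)\,a .
\end{align*}
Thus $I=\mu^2\int_0^1(P/w)\,dt=\mu^2\int_0^{1/2}(P/\ell)\,ds$, with
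\[P=\big((1+\mu)sa+\mu pb\big)\rho_2+\big(\mu sa+(1+\mu)pb\big)\rho_3 .\]
We claim that
\begin{equation}\label{factor}
P=\ell\Big[s(p^{-3}-N)a+(s^{-2}-Np)b\Big]+(p-s)\,b\Big[(p-s)a+(s+\mu)\Big(\frac a{p^3}+\frac b{s^3}\Big)\Big].
\end{equation}
Indeed, on both sides the coefficient of $a^2$ is $s(p+\mu)(p^{-3}-N)$, the coefficient of $b^2$ is $p(s+\mu)(s^{-3}-N)$, and the coefficient of $ab$ is
\[\frac{p+\mu}{s^2}+\frac{s+\mu}{p^2}-1-3\mu-4\mu^2-(1+4\mu)(s^2+p^2).\]
The last bracket in \eqref{factor} is at least $(p-s)a+(s+\mu)(a+b)=\ell$. Since $(p-s)b\ge0$, the lemma follows.
\end{proof}

\subsection{Two estimates along the Schubart orbit}
\begin{lemma}\label{estimates}
For $0<s\le1/2$ we have $ua^2\le2$ and
\[-\frac{da}{ds}\ge\frac{a}{s(2-s)},\qquad b\ge\frac{(1+\mu)s^2}{3p}\,a .\]
\end{lemma}
\begin{proof}
Fix $t\in(0,1]$, and let $d=u(2)$ and $r=u(t)/d$. By Lemma \ref{schubart}(ii), $r\ge s$. We estimate $\int_t^2(-\dot a)\dot u\,dt$ in two ways. Since $b$ is increasing and $a(2)=0$, it is at least $(1+\mu)a^2/2+\mu ab$. Since $w\ge d$, it is at most
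\[\frac1u-\frac1d+\frac{\mu(d-u)}{d^2}=\frac{(1-r)(1+\mu r)}{u}\le\frac{1-(1-\mu)s}{u}.\]
Therefore
\begin{equation}\label{energy}
ua\big((1+\mu)a+2\mu b\big)\le2\big(1-(1-\mu)s\big),
\end{equation}
and in particular $ua^2\le2$. Next,
\begin{equation}\label{compare}
2\big(1-(1-\mu)s\big)\,\ell\le(2-s)\big((1+\mu)a+2\mu b\big).
\end{equation}
As $0\le b\le a$, it suffices to check this for $b=0$ and $b=a$. For $b=0$ it follows from $2(1+\mu-s)\le(2-s)(1+\mu)$. For $b=a$ it is equivalent to $2\mu+s(1-\mu-4\mu^2)\ge0$, which holds because $4\mu^2s\le2\mu$.

Inequalities \eqref{energy} and \eqref{compare} give $ua\ell\le2-s$. Hence, by \eqref{ode},
\[-\frac{da}{ds}=\frac{1+\mu s^2}{su\ell}\ge\frac a{s(2-s)},\qquad
\frac{db}{ds}=\frac{s(p^{-2}+\mu)}{u\ell}\ge\frac{s(p^{-2}+\mu)}{2-s}\,a .\]
Let $\beta=(1+\mu)s^2/(3p)$. Using $2-s=1+p$ and $d\beta/ds=(1+\mu)s(1+p)/(3p^2)$, we obtain
\[\frac{d}{ds}(b-\beta a)\ge\frac{sa}{3p^2(1+p)}\Big[3+3\mu p^2-(1+\mu)(1+p+p^2)\Big].\]
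The bracket equals $\mu s^2+(1-\mu)(2-p-p^2)\ge0$. Since $b-\beta a\to0$ as $s\to0$, we conclude that $b\ge\beta a$.
\end{proof}

\subsection{Positivity of $I$}
\begin{proposition}\label{positive}
If $0<\mu\le1$, then $I>0$.
\end{proposition}
\begin{proof}
The coefficient of $b$ in Lemma \ref{linear} is positive, because $Ns^2p\le7/8$. By Lemma \ref{estimates}, $I\ge\mu^2(1+\mu)\int_0^{1/2}a\,g_\mu\,ds$, where
\[g_\mu=\frac{s(p^{-3}+1)}{1+\mu}-4s+\frac{1+(p-s)s^2}{3p}-\frac{Ns^2}{3}.\]
This function decreases as $\mu$ increases, so it suffices to prove $\int_0^{1/2}a\,g_1\,ds>0$. We have $1+(p-s)s^2=p(1+s+2s^2)$, and the power series of $s/p^3$ has positive coefficients. Thus
\begin{equation}\label{g1}
2g_1=\frac s{p^3}+\frac23-\frac{19}3s-\frac{10}3s^2\ \ge\ \frac23-\frac{16}3s-\frac13s^2+6s^3+10s^4+15s^5+21s^6 .
\end{equation}
Define
\[H=\frac23(1-2s)+s^2Q,\qquad Q=-\frac{13}{15}+\frac13s+\frac54s^2+2s^3+\frac52s^4 .\]
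The polynomial $Q$ is convex for $s\ge0$. Its value at $1/2$ is $3/160$, and its derivative there is $13/3$. Hence $Q\ge\frac3{160}-\frac{13}{6}(1-2s)$, and so
\[H\ge\frac18(1-2s)+\frac3{160}s^2>0\qquad\text{on }[0,1/2].\]
A direct computation gives
\[(1-2s)H+s(2-s)\frac{dH}{ds}=\frac23-\frac{16}3s-\frac13s^2+\frac{29}5s^3+\frac{115}{12}s^4+\frac{29}2s^5+\frac{37}2s^6-20s^7 .\]
Comparing coefficients with \eqref{g1}, we see that this is at most $2g_1$. By $H>0$ and Lemma \ref{estimates},
\[\frac d{ds}\big(s(2-s)Ha\big)\le a\Big((1-2s)H+s(2-s)\frac{dH}{ds}\Big)\le2a\,g_1 .\]
The function $s(2-s)Ha$ tends to $0$ as $s\to0$, because $ua^2\le2$. It is positive at $s=1/2$. Integration gives $\int_0^{1/2}a\,g_1\,ds>0$.
\end{proof}

\section{Extension and homology class of the minimizing path}\label{sec6}
From now on $u,v,w$ refer again to a general path. We shall use the Jacobi coordinates $w$ and $Z=(u-v)/2$, in which
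\begin{equation}\label{jacobi}
K=\frac\mu4|\dot w|^2+\frac\mu M|\dot Z|^2,\qquad U=\frac{\mu^2}{|w|}+\frac{\mu}{|Z+w/2|}+\frac{\mu}{|Z-w/2|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Minimizers exist by Section \ref{sec3}. Let $q$ be one of them. Propositions \ref{deform} and \ref{positive} give $\A(q)<\A_S$. By Lemma \ref{barrier}, $u$ and $v$ never vanish. By Lemma \ref{gordon}, $w$ never vanishes and $\deg w=0$.

In particular $u(0)<0<w(0)$, so the extended loop is a local minimizer among all loops satisfying \eqref{S1} and \eqref{S2}. These symmetries generate a finite group of isometries that preserve the action. By the principle of symmetric criticality \cite{Pa}, the loop solves Newton's equations. It is therefore analytic.

It remains to find the degrees of $u$ and $v$. We use the reflection argument of \cite{KOXY,KY}. The boundary conditions of $\Omega$ read
\[w(0)\ge0,\qquad Z(0)\le-w(0)/2,\qquad \im w(1)=\re Z(1)=0 .\]
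They are also satisfied by the path $\tilde q$ with
\[\tilde w=|\re w|+i|\im w|,\qquad\tilde Z=-|\re Z|+i|\im Z| .\]
This path has the same kinetic energy and the same moduli $|w|,|Z|$ as $q$. For fixed moduli, $U$ is a strictly increasing function of $|\re(w\bar Z)|$. In passing from $q$ to $\tilde q$ this quantity does not increase, and it decreases strictly wherever $\re w\,\re Z\,\im w\,\im Z>0$. Hence $\tilde q$ is a minimizer too, and that product is nowhere positive.

Both $q$ and $\tilde q$ are analytic, so none of the four real coordinates of $q$ changes sign on $[0,1]$. The values at $t=0$ show that $\re w\ge0\ge\re Z$. Replacing $q$ by $\bar q$ if necessary, we obtain $\im w\ge0$ and $\im Z\ge0$. Then $\im u\ge0$ and $\re v\ge0$, and Lemma \ref{degree} gives $\deg u=\deg v=-1$. So the original loop has class $\pm(1,0,1)$. Since $|\deg u|=1$, its minimal period is $4$.
\end{proof}

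\begin{proof}[Proof of Theorem \ref{class}]
Part (a) follows from Propositions \ref{deform} and \ref{positive}.

For (b), let $\Lambda$ be the set of $H^1$ loops satisfying \eqref{S1} for which $u$ vanishes somewhere or has degree $1$. This set is weakly closed, and it contains the closure considered in (b). For loops in $\Lambda$, both $u$ and $v$ are Gordon loops. Hence the action is coercive on $\Lambda$ and attains its minimum. The loops $q^\ep$ with $\ep<0$ show that the minimum is less than $4\A_S$.

By Lemmas \ref{barrier} and \ref{gordon}, every minimizer in $\Lambda$ is collision-free and has class $(1,0,1)$. So these are exactly the minimizers in (b). They are solutions by symmetric criticality.
\end{proof}

\section{The case of two heavy bodies}\label{sec7}
When $\mu$ is large, body 1 passes body 2 at hyperbolic speed. We show that it then cannot be deflected enough to satisfy the boundary condition at $t=1$, unless it collides.

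\begin{proof}[Proof of Theorem \ref{heavy}]
Put $m=1/\mu$, and divide all positions by $\mu^{2/3}$. By \eqref{jacobi}, the action is $\mu^{4/3}$ times
\[\hat\A=\int_0^1\Big(\frac{|\dot w|^2}{4m}+\frac{|\dot Z|^2}{2+m}+\frac1{|w|}+\frac m{|u|}+\frac m{|v|}\Big)dt .\]
Let $\hat\A_S=\mu^{-4/3}\A_S$. All $O$-symbols below are uniform as $m\to0$.

\textbf{Step 1: the limiting path.} The function $r^2/8+1/r$ has its unique minimum on $(0,\infty)$ at $\omega=4^{1/3}$. Use the test paths $u=\omega t^\alpha/2$, $v=\omega-u$ with $1/2<\alpha<1$, and let first $m\to0$ and then $\alpha\to1$. This gives
\[\limsup_{m\to0}\hat\A_S\le\omega^2/8+1/\omega .\]
Consider a sequence of paths in $\Omega'$ with $m\to0$ and $\hat\A\le\hat\A_S$. Then $\int|\dot w|^2\to0$, while $\int|\dot Z|^2$ and $\int1/|w|$ are bounded. So $w(0)$ is bounded away from $0$, and $\arg w(1)\to0$. The condition $|u(1)|=|v(1)|$ says that $Z(1)\perp w(1)$. As $\im Z(1)$ is bounded, $\re Z(1)\to0$. Hence $Z(0)$ is bounded, and so is $w(0)\le-2Z(0)$.

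Along a subsequence, $w$ tends uniformly to a constant $r>0$, and $Z$ converges weakly in $H^1$. The limit satisfies $Z(0)\le-r/2$, $\re Z(1)=0$ and
\[\frac12\int_0^1|\dot Z|^2dt+\frac1r\le\frac{\omega^2}8+\frac1\omega .\]
This forces $r=\omega$ and $Z=(t-1)\omega/2$. We conclude that
\begin{equation}\label{limit}
u\to\omega t/2,\qquad v\to\omega(1-t/2),\qquad w\to\omega
\end{equation}
uniformly in $t$, and uniformly on the sublevel set $\{\hat\A\le\hat\A_S\}$ of $\Omega'$. For small $m$ this set is therefore bounded, a minimizer $q$ exists, and $|v|,|w|$ are bounded away from zero.

If $u$ vanishes somewhere, Lemma \ref{barrier} shows that $q$ is a rotated and shifted Schubart orbit. The conditions at $t=0$ then show that it is the quarter $x|_{[0,1]}$. Suppose from now on that $u$ never vanishes. We derive a contradiction for small $m$.

\textbf{Step 2: the transverse components.} The path $q$ solves the rescaled Newton equations. With $\gamma=m(1+m)$, they give
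\[\ddot u=-\frac{\gamma u}{|u|^3}+f,\qquad f=m\Big(\frac v{|v|^3}-\frac w{|w|^3}\Big),\qquad\ddot q_3=-\frac{m^2v}{|v|^3}-\frac{mw}{|w|^3}.\]
The natural boundary conditions are $\re\dot q(0)=0$ and, for some real $\lambda$,
\[\dot u(1)=\lambda\,\frac{w(1)+mu(1)}{|u(1)|},\qquad\dot q_3(1)=-m\lambda\,\frac{v(1)}{|v(1)|}.\]
By \eqref{limit}, $\ddot u=O(m)$ on $[1/2,1]$. So $\dot u(1)\to\omega/2$, and $\lambda$ is bounded. The quantity $|\dot u|^2/2-\gamma/|u|$ varies by at most $\int_0^1|f||\dot u|\,dt=O(m)$. It follows that
\begin{equation}\label{speed}
|\dot u|\ge\omega/4\qquad\text{on }[0,1].
\end{equation}

Write $u=X+iY$ and $n=\max|Y|$. Then $n>0$, since otherwise $u$ would vanish between $u(0)<0$ and $u(1)>0$. We have $q_1=(u-q_3)/(1+m)$ and $w=2q_3+mq_1$. Hence the function $Y_3=\im q_3$ satisfies $Y_3(0)=0$, and both $\ddot Y_3$ and $\dot Y_3(1)$ are $O(m)(n+\max|Y_3|)$. This gives $Y_3=O(mn)$, and consequently
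\begin{equation}\label{small}
\im w=O(mn),\qquad\im f=O(mn),\qquad\dot Y(1)=O(mn).
\end{equation}

\textbf{Step 3: the Runge-Lenz vector.} Let $\Gamma=X\dot Y-Y\dot X$ and $\mathcal{R}=\Gamma\dot X+\gamma Y/|u|$. Then
\[\dot\Gamma=X\im f-Y\re f=O(mn),\qquad\dot{\mathcal{R}}=\dot\Gamma\dot X+\Gamma\re f,\qquad\mathcal{R}(0)=0 .\]
Integrating the second identity, we find $\Gamma(1)\dot X(1)=O(m)(n+\max|\Gamma|)$. Since $\dot X(1)\to\omega/2$ and $\dot\Gamma=O(mn)$, we obtain $\max|\Gamma|=O(mn)$.

Choose $t_0\in(0,1]$ with $|Y(t_0)|=n$. Either $t_0<1$ and $\dot Y(t_0)=0$, or $t_0=1$ and \eqref{small} applies. In both cases $\dot Y(t_0)=O(mn)$. By \eqref{speed}, $|\dot X(t_0)|\ge\omega/5$ for small $m$. Therefore
\[\frac{\omega n}5\le|Y\dot X|(t_0)\le|\Gamma(t_0)|+|X\dot Y|(t_0)=O(mn),\]
which is impossible for small $m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIM} Open problems of the workshop \emph{Variational Methods in Celestial Mechanics}, notes by K.-C. Chen, American Institute of Mathematics, 2003.

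\bibitem{Br} R. Broucke, On relative periodic solutions of the planar general three-body problem, \emph{Celest. Mech.} {\bf 12} (1975) 439--462.

\bibitem{Ch} K.-C. Chen, Existence and minimizing properties of retrograde orbits to the three-body problem with various choices of masses, \emph{Ann. of Math.} {\bf 167} (2008) 325--348.

\bibitem{CL} K.-C. Chen, Y.-C. Lin, On action-minimizing retrograde and prograde orbits of the three-body problem, \emph{Commun. Math. Phys.} {\bf 291} (2009) 403--441.

\bibitem{Go} W. B. Gordon, A minimizing property of Keplerian orbits, \emph{Amer. J. Math.} {\bf 99} (1977) 961--971.

\bibitem{He} M. H\'enon, A family of periodic solutions of the planar three-body problem, and their stability, \emph{Celest. Mech.} {\bf 13} (1976) 267--285.

\bibitem{KOXY} W. Kuang, T. Ouyang, Z. Xie, D. Yan, The Broucke-H\'enon orbit and the Schubart orbit in the planar three-body problem with equal masses, arXiv:1607.00580.

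\bibitem{KY} W. Kuang, D. Yan, Geometric properties of minimizers in the planar three-body problem with two equal masses, arXiv:1712.04085.

\bibitem{LC} T. Levi-Civita, Sur la r\'egularisation du probl\`eme des trois corps, \emph{Acta Math.} {\bf 42} (1920) 99--144.

\bibitem{Moe} R. Moeckel, A topological existence proof for the Schubart orbits in the collinear three-body problem, \emph{Discrete Contin. Dyn. Syst. Ser. B} {\bf 10} (2008) 609--620.

\bibitem{Pa} R. Palais, The principle of symmetric criticality, \emph{Commun. Math. Phys.} {\bf 69} (1979) 19--30.

\bibitem{Sch} J. Schubart, Numerische Aufsuchung periodischer L\"osungen im Dreik\"orperproblem, \emph{Astr. Nachr.} {\bf 283} (1956) 17--22.

\bibitem{St} O. Stavriianov, The figure eight is the unique action minimiser in its symmetry class, arXiv:2612.12537.

\bibitem{Ven} A. Venturelli, A variational proof of the existence of von Schubart's orbit, \emph{Discrete Contin. Dyn. Syst. Ser. B} {\bf 10} (2008) 699--717.

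\bibitem{Yu} G. Yu, Shape space figure-8 solution of three body problem with two equal masses, \emph{Nonlinearity} {\bf 30} (2017) 2279--2307.
\end{thebibliography}
\end{document}
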